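\documentclass{elsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\nv}{n_{\mathrm{v}}}
\newcommand{\bc}{\beta_{\mathrm{c}}}
\newcommand{\Vm}{V_{\max}}
\newcommand{\Eb}{E_{\mathrm{b}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{frontmatter}

\title{The sharp threshold for forward vacancy migration induced by moving breathers at strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of a Frenkel--Kontorova chain with Morse interaction indicate that a breather can drive a vacancy forwards only if the inverse width $b$ of the potential lies below a threshold. We prove that a threshold exists for large coupling $C$, and that it is asymptotic to $\frac{\pi}{2}\sqrt{(2\ln2-1)C}$. Below it, breathers of any fixed small energy carry a stable vacancy forwards over a number of sites of order $\sqrt C$, and we obtain the trajectory up to a bounded number of sites. Above it, no excitation of that energy ever moves any stable vacancy.
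\end{abstract}

\begin{keyword}
Discrete breathers \sep Vacancies \sep Frenkel--Kontorova model \sep Nonconvex interactions
\PACS 63.20.Pw \sep 63.20.Ry
\end{keyword}

\end{frontmatter}

\section{Introduction}

Moving localized excitations have been proposed as the cause of the migration of defects in ion-irradiated silicon \cite{SAR00}. In order to test this idea, Cuevas \emph{et al} \cite{CKAER03} launched breathers against a vacancy in a Frenkel--Kontorova chain with Morse interaction. In the sine-Gordon equation such a collision only shifts the vacancy backwards \cite{KM89}. In the chain they also found forward motion, provided that the inverse width $b$ of the potential was smaller than a value $b_0$ depending on the coupling $C$. They measured $b_0\approx0.70$ for $C=0.5$ and $b_0\approx0.55$ for $C=0.4$, and related these values to a bifurcation of the breathers centred next to the vacancy.

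That relation was examined further, for $C=0.5$, in \cite{CASR06}. Similar collisions have been simulated for interstitials \cite{CSER11} and for defects in iron \cite{T15}. To our knowledge the threshold has remained a numerical observation, with no proof and no formula for $b_0$.

Two known ideas are relevant to it. The first is that the antikink of a continuous chain with nonconvex interaction breaks up beyond a critical anharmonicity \cite{M90,MM90,BK98}. The second is that a weak wave exerts on a kink a pressure proportional to the square of the reflection coefficient. This was derived by formal perturbation theory in \cite{FLR08}; see \cite{SPAM26} for recent simulations in lattices.

In this paper we prove that the breakup value is the threshold for forward migration in the strongly coupled chain:
\begin{equation}\label{eq:main}
 b_0\sim\bc\sqrt C\quad(C\to\infty),\qquad
 \bc=\frac{\pi}{2}\sqrt{2\ln2-1}=0.976\ldots
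\end{equation}
Below this value we follow the whole collision in the nonlinear lattice, with error bounds, and show that the pressure does not vanish. Above it we show that every stable vacancy is a broken bond, and that it remains pinned for all times, whatever the shape of a weak excitation. The results are asymptotic in $C$, and forward motion is proved for breathers of small amplitude. They do not cover the two couplings simulated in \cite{CKAER03}.

\section{The model}

The Hamiltonian is that of \cite{CKAER03}, $H=\sum_n[\frac12\dot x_n^2+V(x_n)+CW(x_{n+1}-x_n)]$, with
\[
 V(x)=\frac{1-\cos2\pi x}{4\pi^2},\qquad
 W(x)=\frac{(e^{-b(x-1)}-1)^2}{2b^2}.
\]
We write $x_n=n+u_n$ and define
\[
 h=C^{-1/2},\qquad \beta=b/\sqrt C,\qquad p_n=(u_{n+1}-u_n)/h .
\]
The bond $n$ has energy $w(p_n)$, where $w(p)=(1-e^{-\beta p})^2/(2\beta^2)$. With $\sigma=w'$ and $\sigma_n=\sigma(p_n)$, the equations of motion read
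\begin{equation}\label{eq:dyn}
 \ddot u_n=(\sigma_n-\sigma_{n-1})/h-V'(u_n).
\end{equation}
The substrate barrier is $\Vm=1/(2\pi^2)$ and the depth of a bond is $d=C/(2b^2)=1/(2\beta^2)$. The function $\sigma$ is increasing and concave on $[0,p_*]$, where $p_*=\ln2/\beta$, and decreasing beyond $p_*$.

Let $u^0_n=0$ for $n\le0$ and $u^0_n=1$ for $n>0$. We consider states with $u-u^0$ and $\dot u$ in $\ell^2$. Solutions are global, because $H$ bounds the $\ell^2$ norm of $\dot u$. A configuration has a \emph{vacancy} at $\nv=m+1$ if $u_n\in(-\frac12,\frac12]$ for $n\le m$ and $u_n\in(\frac12,\frac32)$ for $n>m$. The well $\nv$ is then the only empty one. A \emph{stable vacancy} is an equilibrium of this kind such that
\begin{equation}\label{eq:Q}
 Q(\phi)=\sum_n\Big[\sigma'(p_n)\frac{(\phi_{n+1}-\phi_n)^2}{h^2}+V''(u_n)\phi_n^2\Big]\ge0
 \quad\mbox{for all }\phi\in\ell^2 .
\end{equation}

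Such an equilibrium is monotone. At a negative minimum of $u$ we would have $\sigma_n\ge0\ge\sigma_{n-1}$ and $V'(u_n)<0$, which is impossible. Thus $u_n\ge0$, and likewise $u_n\le1$. Then
\begin{equation}\label{eq:tension}
 \sigma_n=h\sum_{j\le n}V'(u_j)=-h\sum_{j>n}V'(u_j)
\end{equation}
shows that $\sigma_n\ge0$, so that $p_n\ge0$. It also shows that $\sigma_n$ is nondecreasing up to $n=m$ and nonincreasing afterwards.

An \emph{excitation of energy $E$} of a stable vacancy $\bar u$ is a solution with $H=H(\bar u)+E$ whose particles start in the same wells as in $\bar u$. Breathers will arrive from the left, so forwards means to the right. We define $b_0(C,E)$ as the supremum of the values of $b$ for which some stable vacancy is moved forwards, at some time, by some excitation of energy at most $E$.

\section{Analytical results}

\subsection{Preliminaries}

The continuum limit of (\ref{eq:dyn}) is $u_{tt}=\sigma(u_\xi)_\xi-V'(u)$. Its static antikink $U$ satisfies
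\[
 G(U')=V(U),\qquad U(0)=\tfrac12,\qquad G(p)=p\sigma(p)-w(p).
\]
Since $G'=p\sigma'$, the function $G$ increases on $[0,p_*]$ up to
\begin{equation}\label{eq:Gmax}
 G(p_*)=\frac{2\ln2-1}{8\beta^2}=\Vm\frac{\bc^2}{\beta^2}.
\end{equation}
Hence, for $0<\beta<\bc$, there is an analytic antikink going from $0$ to $1$, with $0<U'\le U'(0)<p_*$. This is the breakup criterion mentioned above. The function $U'$ is even and \emph{localized}, by which we mean that it decays exponentially with all its derivatives. We put
\[
 M=\int U'^2,\qquad c^2=\sigma'(U')>0,\qquad
 \cL\phi=-(c^2\phi')'+V''(U)\phi .
\]
Note that $\cL U'=0$. For $k>0$ let $\omega=\sqrt{1+k^2}$ and $v=k/\omega$. Let $\psi(y)$ be the solution of $\cL\psi=\omega^2\psi$ that behaves as $e^{iky}+Re^{-iky}$ at $-\infty$ and as $Se^{iky}$ at $+\infty$. The flux $\mathrm{Im}(\bar\psi c^2\psi')$ is constant, so $|R|^2+|S|^2=1$.

A \emph{grid} is a sequence $\xi_n=nh-\gamma$ with $\gamma\in\mathbb R$. Moving breathers of small amplitude $\ep$ are modulated waves \cite{R86},
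\[
 B(\xi,t)=\ep A(\ep(\xi-vt))\,e^{i(k\xi-\omega t)}+\mathrm{c.c.}
\]
We allow any nonzero complex envelope $A\in C_c^\infty(-\infty,0)$. This includes the usual hyperbolic secant, with any phase and with its tails cut off. The collision lasts a time of order $1/\ep$, which is too short for the precise shape to matter. The breather is launched towards a stable vacancy $\bar u$ by taking
\begin{equation}\label{eq:data}
 u_n(0)=\bar u_n+B(\xi_n,0),\qquad \dot u_n(0)=B_t(\xi_n,0).
\end{equation}

\subsection{Breather--vacancy interaction}

The main result is the following.

\begin{thm}\label{th:main}
For every $E\in(0,\Vm)$, $b_0(C,E)/\sqrt C\to\bc$ as $C\to\infty$.
\end{thm}

It follows from a description of each side of the threshold.

\begin{thm}[Wide potentials]\label{th:wide}
Fix $\beta\in(0,\bc)$. For every small $h$ there are a stable vacancy $\bar u$ and a grid with the following property. Given $k$, $A$ and $T>0$, let $X(\tau)$ solve
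\begin{equation}\label{eq:X}
 MX''=4k^2|R(k)|^2\,|A(-v\tau)|^2,\qquad X(0)=X'(0)=0 .
\end{equation}
There are $\mu,K>0$, independent of $\ep$ and $h$, such that if $\ep\le\mu$ and $h^2\le\mu\ep^{3/2}$, the solution with data (\ref{eq:data}) has a vacancy at every time $t\in[0,T/\ep]$, and
\begin{equation}\label{eq:traj}
 \Big|\nv(t)-\nv(0)-\frac{X(\ep t)}{h}\Big|\le K\Big(\frac{\ep}{h}+\frac{h}{\ep}\Big).
\end{equation}
The energy of this excitation is $\Eb(1+o(1))$ as $\ep\to0$, where $\Eb=2\omega^2(\ep/h)\int|A|^2$.
\end{thm}

For fixed $\Eb$ the amplitude $\ep$ is proportional to $h$, and the error in (\ref{eq:traj}) is a bounded number of sites. After the collision, the trajectory $X(\ep t)/h$ advances at
\begin{equation}\label{eq:vel}
 2v\,|R(k)|^2\Eb/M
\end{equation}
sites per unit time, whatever the phase of the breather. The sine-Gordon antikink has $R\equiv0$, so it has to be shown that this velocity is not zero.

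\begin{prop}\label{pr:R}
(a) For every $\beta\in(0,\bc)$, the zeros of $R(k)$ in $(0,\infty)$ are isolated. (b) For every $k>0$, $|R(k)|\to1$ as $\beta\uparrow\bc$.
\end{prop}

\begin{thm}[Narrow potentials]\label{th:narrow}
Fix $\beta_1>\bc$. There are $C_1$ and $K$ such that, for all $C\ge C_1$ and $b\ge\beta_1\sqrt C$, stable vacancies exist, and each stable vacancy $\bar u$, with $\nv=m+1$, has these properties.

(a) It is a broken bond between two almost undeformed half-chains:
\[
 \sum_{n\le m}\bar u_n+\sum_{n>m}(1-\bar u_n)\le Kbe^{-b/4}.
\]

(b) In an excitation of energy less than $d+\Vm-3e^{-b/84}$, no particle ever leaves its well.

(c) Let the particles $n>m$ start at rest at $\bar u_n$, and let the others have any finite energy. As long as $u_m$ has not exceeded $\frac12$ and $t\le e^{b/2}/(9C)$, we have $|u_n-1|<1/b$ for all $n>m$.
\end{thm}

The mechanism described in \cite{CKAER03} is that the right neighbour of the vacancy is pulled across the gap. Part (c) excludes it at any energy, for an exponentially long time, unless the left neighbour jumps first.

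\begin{pf*}{Proof of Theorem \ref{th:main}.}
Theorem \ref{th:narrow}(b) gives $b_0\le\beta_1\sqrt C$ for every $\beta_1>\bc$ and large $C$. Given $\beta<\bc$, choose $k$ with $R(k)\ne0$, any $A$, and $T$ with $X(T)>0$. Fix $\ep/h$ so that $\Eb=E/2$. For small $h$ Theorem \ref{th:wide} applies, and the vacancy advances $X(T)/h+O(1)$ sites. Hence $b_0\ge\beta\sqrt C$ for large $C$. \qed
\end{pf*}

\subsection{Wide potentials. Forward migration}

Here we prove Theorem \ref{th:wide}. We construct an approximate solution and bound the error by an energy estimate, as is usual for modulated waves \cite{KSM92,GM04}. The position of the antikink is treated as a modulation parameter \cite{W85}. Constants $K$ are independent of $\ep$, $h$ and the grid.

A function is identified with its values on the grid. Let $Df(\xi)=[f(\xi+h/2)-f(\xi-h/2)]/h$, which takes sequences on the grid to sequences on its midpoints, and conversely. Equation (\ref{eq:dyn}) becomes $\ddot u+F(u)=0$, with
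\[
 F(u)=-D\sigma(Du)+V'(u),\qquad F'(u)=-D\,\sigma'(Du)\,D+V''(u).
\]
Let $\ip fg=h\sum_nf_ng_n$, with norm $\|\cdot\|$, and let $\|f\|_j^2=\sum_{i\le j}\|D^if\|^2$. For $h\le1$ we have the standard inequalities $\|f\|_\infty\le K\|f\|_1$, $\|fg\|_j\le K\|f\|_j\|g\|_j$ for $j\ge1$, and $\|f\|_j\le K\|f\|_{H^{j+1}(\mathbb R)}$. We put $\varphi=U'/\sqrt{2M}$, so that $\|\varphi\|\le1$ for small $h$.

\begin{lem}\label{le:static}
There are $\nu>0$ and a localized function $U_2$ such that, with $U_h=U+h^2U_2$ and $h$ small:

(a) $F(U_h)=O(h^4)$ in every $H^j(\mathbb R)$.

(b) On any grid, if $\|u-U\|_\infty+\|Du-U'\|_\infty\le\nu$, then $\sigma'(Du)\ge\nu$ and
\begin{equation}\label{eq:coer}
 \ip{F'(u)\phi}{\phi}+\ip{\phi}{\varphi}^2\ge\nu\|\phi\|_1^2 .
\end{equation}

(c) On a suitable grid there is a stable vacancy with $\|\bar u-U_h\|_3\le Kh^2$.
\end{lem}

\begin{pf}
(a) By Taylor's formula, $F(U)=-\frac{h^2}{24}[\sigma(U')'''+(c^2U''')']+O(h^4)$. The bracket is odd and localized, hence orthogonal to the kernel $U'$ of $\cL$. We choose $U_2$ so that $24\,\cL U_2$ equals the bracket.

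(b) Since $U'>0$, zero is the lowest eigenvalue of $\cL$ and is simple. The essential spectrum is $[1,\infty)$, and $c^2$ is bounded below. This gives the analogue of (\ref{eq:coer}) for $\cL$ on $H^1(\mathbb R)$. We apply it to the piecewise linear interpolant of $\phi$. Replacing integrals by sums and $U$ by $u$ costs $O(h+\nu)\|\phi\|_1^2$.

(c) For each $\gamma$, consider the configurations $U_h+r$ with $\ip r\varphi=0$ and $\|r\|_1\le h$. They have $\|Dr\|_\infty\le h^{1/2}$, so by (b) the potential energy is uniformly convex on this set. By (a), its minimizer satisfies $\|r\|_1\le Kh^4$, and therefore $\|r\|_3\le Kh^2$. The minimum value is continuous and $h$-periodic in $\gamma$. Choose a $\gamma$ for which it is least, and let $\bar u$ be the corresponding minimizer.

By the implicit function theorem, every configuration near $\bar u$ belongs to the set associated with some nearby $\gamma$. Thus $\bar u$ is an unconstrained local minimum. It crosses $\frac12$ only once, because $\bar u$ and $D\bar u$ are uniformly close to $U$ and $U'$. \qed
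\end{pf}

From now on we use this grid, and we write
\[
 \tau=\ep t,\qquad y=\xi-X(\tau),\qquad Y=\ep y,\qquad
 \delta=\ep^{3/2}+h^2\ep^{-1/2}.
\]
The hypotheses give $\delta\le(\mu^{1/2}+\mu)\ep$.

\begin{lem}\label{le:approx}
There is a real function $z(\xi,t)=U_h(y)+\eta(\xi,t)$ such that, for $0\le\tau\le T$, the following bounds hold, also after any fixed number of derivatives in $\xi$ and $t$.

(a) $\eta$ and $z_t$ are $O(\ep)$ in $L^\infty$, $O(\ep^{1/2})$ in $L^2$ and $O(1)$ in $L^1$.

(b) The residual $\rho=z_{tt}+F(z)$ is $O(\ep^{3/2}\delta)$ in $L^\infty$ and $O(\ep\delta)$ in $L^2$.

(c) At $t=0$, $z-U_h(\xi)-B$ is $O(\ep^2)$ in $L^\infty$ and $O(\ep^{3/2})$ in $L^2$.
\end{lem}

\begin{pf}
Let $\chi$ be smooth, equal to $1$ for $y\le-1$ and to $0$ for $y\ge0$. Put $\psi_-=R\chi e^{-iky}$ and $\psi_+=\psi-\psi_-$. The functions $\psi_\pm'\mp ik\psi_\pm$ and $(\cL-\omega^2)\psi_\pm$ are localized. With $X=0$ for $\tau\le0$, define
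\[
 A_+=A(Y-v\tau)\,e^{ikX(\tau)},\qquad
 A_-=A(-Y-v\tau)\,e^{2ikX(\tau+Y/v)-ikX(\tau)} .
\]
These envelopes coincide at $Y=0$ and satisfy
\begin{equation}\label{eq:transport}
 (\partial_\tau\pm v\partial_Y\mp ikX')A_\pm=0 .
\end{equation}
We call a smooth function of $(Y,\tau)$ \emph{slow} if it has compact support in $Y$. We take $\eta=\ep\eta_1+\ep^2\eta_2$, with
\[
 \eta_1=(A_+\psi_++A_-\psi_-)e^{-i\omega t}+\mathrm{c.c.}
\]
In order to find $\eta_2$, we insert $U(y)+\ep\eta_1$ in $u_{tt}-\sigma(u_\xi)_\xi+V'(u)$ and collect the terms $\ep^2e^{-ij\omega t}$ for $j=0,1,2$.

\emph{The harmonic $j=1$.} The only term of order $\ep$ is $\ep(A_+-A_-)(\cL-\omega^2)\psi_+$. Since $A_+-A_-$ is $\ep y$ times a slow function, this term is really of order $\ep^2$. The other terms of order $\ep^2$ are
\[
 -\sum_\pm\big\{2i\omega(\partial_\tau-X'\partial_y)(A_\pm\psi_\pm)
 +\partial_YA_\pm\,[(c^2\psi_\pm)'+c^2\psi_\pm']\big\}.
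\]
By (\ref{eq:transport}), the total is a finite sum of slow functions multiplied by localized functions $g(y)$. All solutions of $\cL\phi=\omega^2\phi$ are bounded. Hence variation of constants gives a solution of $(\cL-\omega^2)\phi=-g$ that is bounded with all its derivatives. We include $\phi e^{-i\omega t}$ in $\eta_2$ with the same slow factor, together with the complex conjugate.

\emph{The harmonic $j=2$.} It comes from the quadratic terms
\[
 -\tfrac12\partial_y[\sigma''(U')(\partial_y\eta_1)^2]+\tfrac12V'''(U)\eta_1^2 .
\]
Since $V'''(U)$ is localized and $\partial_y$ removes constants, each profile $g(y)$ is now a localized function plus tails proportional to $e^{\pm2iky}$. At infinity $\cL-4\omega^2$ multiplies these tails by $1+4k^2-4\omega^2=-3$. They can therefore be removed with cut-off plane waves, and the localized remainder is treated as before.

\emph{The harmonic $j=0$.} It equals $-X''U'+X'^2U''+\sum_{a,a'=\pm}A_a\bar A_{a'}g_{aa'}(y)$, where
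\[
 \sum_{a,a'}g_{aa'}=-(\sigma''(U')|\psi'|^2)'+V'''(U)|\psi|^2 .
\]
The tails are removed in the same way, because $1+4k^2\neq0$. Thus every term can be cancelled except for its component along $U'$, and $U''$ has no such component. The function $J=c^2|\psi'|^2+(\omega^2-V''(U))|\psi|^2$ satisfies $J'=-(c^2)'|\psi'|^2-(V''(U))'|\psi|^2$. Consequently
\[
 \int U'\sum_{a,a'}g_{aa'}=J(-\infty)-J(\infty)=2k^2(1+|R|^2-|S|^2)=4k^2|R|^2 .
\]
By (\ref{eq:X}), the coefficient of $U'(y)$ vanishes at $Y=0$. What is left is localized and of order $\ep^3$.

Every remaining term is $O(\ep^3)$ and has a slow or a localized factor, so it is $O(\ep^{5/2})$ in $L^2$. We now replace derivatives by differences and $U$ by $U_h$. This adds $F(U_h)=O(h^4)$, the term $h^2\partial_t^2U_2(y)=O(h^2\ep^2)$, and terms bounded by $Kh^2$ times $\eta$ and its derivatives. Since $h^2\le\ep$, we obtain (b). Part (a) follows from the form of $\eta$. Near $\tau=0$ we have $X=0$ and $A_-\psi_-=0$, while $\psi_+-e^{iky}$ is exponentially small in $1/\ep$ on the support of $A_+$. This gives (c). \qed
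\end{pf}

\begin{pf*}{Proof of Theorem \ref{th:wide}.}
We introduce a shift $\alpha(t)$ with $\alpha(0)=0$. The functions $z$, $\rho$ and their partial derivatives are evaluated at $\xi_n-\alpha$, and $\varphi$ is evaluated at $\xi_n-\alpha-X$. Define the sequences $r_j=\partial_t^ju-\partial_t^jz$, which obey $\dot r_j=r_{j+1}+\dot\alpha\,\partial_t^jz_\xi$, and let
\[
 N=\|r_0\|_3+\|r_1\|_2+\|r_2\|_1+\|r_3\| .
\]
The two lemmas and the equation of motion give $N(0)\le K\delta$. We work on the largest subinterval $[0,t_*]$ of $[0,T/\ep]$ on which $N\le\ep$. The shift is chosen so that $\ip{r_0}{\varphi}$ is constant, that is,
\begin{equation}\label{eq:alpha}
 \dot\alpha\,(\ip{z_\xi}{\varphi}-\ip{r_0}{\varphi'})=-\ip{r_1}{\varphi}+\ep X'\ip{r_0}{\varphi'}.
\end{equation}
The factor on the left is close to $\sqrt{M/2}$, so this equation determines $\alpha$.

\emph{Energy.} With $\Lambda=F'(u)$, the equation of motion and its first two time derivatives give $r_{j+2}+\Lambda r_j=f_j$, where
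\begin{align*}
 f_0&=-\rho+F(z)-F(u)+\Lambda r_0,\\
 f_1&=-\rho_t-[\Lambda-F'(z)]z_t,\\
 f_2&=-\rho_{tt}-[\Lambda-F'(z)]z_{tt}-F''(u)(\dot u,\dot u)+F''(z)(z_t,z_t).
\end{align*}
Apart from the residuals, each term is either quadratic in $(r_0,r_1)$ or linear with a factor $z_t$ or $z_{tt}$, and it contains at most two operators $D$. Hence
\[
 \|f_0\|_1+\|f_1\|+\|f_2\|\le K\ep(N+\delta).
\]
Let
\[
 \cE=\ip{r_0}{\varphi}^2+\sum_{j=0}^2\big(\|r_{j+1}\|^2+\ip{\Lambda r_j}{r_j}\big).
\]
By (\ref{eq:coer}) and $\|\varphi\|\le1$, the norms $\|r_0\|_1$, $\|r_1\|_1$, $\|r_2\|_1$ and $\|r_3\|$ are at most $K\cE^{1/2}$. The identities $D[\sigma'(Du)Dr_j]=V''(u)r_j+r_{j+2}-f_j$ for $j=0,1$, with $\sigma'(Du)\ge\nu$, then bound $\|r_0\|_3$ and $\|r_1\|_2$. For small $\ep$ we get $N\le K(\cE^{1/2}+\delta)$. Moreover,
\[
 \dot\cE=\sum_{j=0}^2\Big[2\ip{r_{j+1}}{f_j}+\ip{\dot\Lambda r_j}{r_j}
 +2\dot\alpha\big(\ip{r_{j+1}}{\partial_t^{j+1}z_\xi}+\ip{r_j}{\Lambda\partial_t^jz_\xi}\big)\Big].
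\]
The coefficients of $\dot\Lambda$ are $O(\ep)$, since $\|\dot u\|_\infty+\|D\dot u\|_\infty\le K(\ep+N)$. The factor of $\dot\alpha$ is $O(\ep^{1/2}N)$ by Lemma \ref{le:approx}; for the term $\ip{r_0}{\Lambda z_\xi}$ we use $F'(z)z_\xi=\rho_\xi-z_{\xi tt}$. Therefore
\begin{equation}\label{eq:dE}
 |\dot\cE|\le KN\big[\ep(N+\delta)+\ep^{1/2}|\dot\alpha|\big].
\end{equation}
The immediate bound $|\dot\alpha|\le KN$ is too weak to reach times of order $1/\ep$. We improve it by means of the momentum.

\emph{Momentum.} Let $D_cu_n=(u_{n+1}-u_{n-1})/(2h)$ and
\[
 \Pi=\ip{\dot u}{D_cu}-\ip{z_t}{D_cz}=\ip{r_1}{D_cz}+\ip{z_t+r_1}{D_cr_0}.
\]
Then $\Pi=\sqrt{2M}\ip{r_1}{\varphi}+O(\ep^{1/2}N)$. From (\ref{eq:alpha}) and Lemma \ref{le:approx}(c),
\begin{equation}\label{eq:da}
 |\dot\alpha|\le K(|\Pi|+\ep^{1/2}N),\qquad |\Pi(0)|\le K\ep^{1/2}\delta .
\end{equation}
Put $\Phi(u)=\ip{F(u)}{D_cu}$. As $D_c$ is antisymmetric,
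\[
 \dot\Pi=\Phi(z)-\Phi(u)-\ip{\rho}{D_cz}+\dot\alpha\,\big(\ip{z_{t\xi}}{D_cz}+\ip{z_t}{D_cz_\xi}\big).
\]
Summation by parts gives
\[
 \Phi(u)=\sum_n\Big[\frac{\sigma_n+\sigma_{n-1}}2(p_n-p_{n-1})
 +\frac{V'(u_{n+1})+V'(u_n)}2(u_{n+1}-u_n)\Big].
\]
These are the trapezoidal rules for the increments of $w$ and $V$, whose exact sums are zero. Hence
\[
 \Phi(u)=h^3\sum_n\big[(D^2u)_n^3\,\theta_1(p_{n-1},p_n)+p_n^3\,\theta_2(u_n,u_{n+1})\big]
\]
with smooth functions $\theta_1$ and $\theta_2$, and $|\Phi(u)-\Phi(z)|\le Kh^2N$. The other terms of $\dot\Pi$ are estimated with the $L^\infty$ and $L^1$ bounds of Lemma \ref{le:approx}. Since $h^2\le\ep^{3/2}$,
\begin{equation}\label{eq:dP}
 |\dot\Pi|\le K\big[\ep^{3/2}(N+\delta)+\ep|\dot\alpha|\big].
\end{equation}

\emph{Conclusion.} Let $Z^2=\cE+\Pi^2/\ep+\delta^2$. We have $N\le KZ$, $|\dot\alpha|\le K\ep^{1/2}Z$ and $Z(0)\le K\delta$. By (\ref{eq:dE}) and (\ref{eq:dP}), the derivative of $Z^2$ is at most $K\ep Z^2$. Gronwall's inequality gives $Z\le K\delta$. For small $\mu$ this implies $N\le\ep/2$, so $t_*=T/\ep$. It also gives $|\alpha|\le K\ep^{-1/2}\delta=K(\ep+h^2/\ep)$. Therefore
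\[
 \|u-U(\cdot-X)\|_\infty+\|Du-U'(\cdot-X)\|_\infty\le K(\ep+h^2/\ep).
\]
The right-hand side is small and $U'(0)>0$. Thus $u_n$ crosses $\frac12$ exactly once, within a distance $K(\ep+h^2/\ep)+h$ of $\xi=X$. Since $h\le\ep+h^2/\ep$, division by $h$ gives (\ref{eq:traj}).

Finally, $\bar u$ is an equilibrium and is close to $0$ on the support of $B(\cdot,0)$. Hence
\[
 h\,[H-H(\bar u)]=\tfrac12(\|B_t\|^2+\|B\|_1^2)+o(\ep)=2\omega^2\ep\int|A|^2+o(\ep),
\]
which is the stated energy. \qed
\end{pf*}

\subsection{Narrow potentials. Pinning}\label{sec:narrow}

Here we prove Theorem \ref{th:narrow}. In a stretched chain without substrate, it is known that a stable state has at most one bond beyond the inflection point \cite{T96}. With a substrate, a piece of chain between two broken bonds might be held in place by the wells, and this is what has to be excluded.

Constants now depend only on $\beta_1$. We take $h$ small, so that $b\ge\bc/h$ is large. Note that $C\le2b^2$.

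\emph{Existence.} Consider the ball $\sum_n(u_n-u_n^0)^2\le(8b)^{-2}$. In it, $V''(u_n)\ge\frac34$ for all $n$, $\sigma'(p_n)>0$ for $n\ne0$, and $\sigma'(p_0)\ge-2e^{-b}$. Thus $Q(\phi)\ge\frac12\sum\phi_n^2$. The force at $u^0$ has $\ell^2$ norm $O(be^{-b})$, which is much smaller than the radius. The potential energy therefore has an interior minimum, which is a stable vacancy.

\emph{Intact and broken bonds.} Let $u$ be any stable vacancy. With $\zeta_n=e^{-\beta p_n}\in(0,1]$, we have $\sigma_n=\zeta_n(1-\zeta_n)/\beta$ and $\sigma'(p_n)=\zeta_n(2\zeta_n-1)\le1$. In (\ref{eq:Q}) take $\phi_j=(1-h)^{j-n-1}$ for $j>n$ and $\phi_j=-(1-h)^{n-j}$ for $j\le n$. This gives $4\sigma'(p_n)/h^2+4/h\ge0$, that is, $\zeta_n(1-2\zeta_n)\le h$. According to whether $\zeta_n\ge\frac14$ or not, each bond is
\begin{itemize}
\item \emph{intact}, with $\zeta_n\ge\frac12-2h$ and $p_n\le2$, or
\item \emph{broken}, with $\zeta_n\le2h$, $\sigma_n\le3h$ and $\sigma'(p_n)<0$.
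\end{itemize}
Define $q_n\in[0,p_*]$ by $\sigma(q_n)=\sigma_n$, so that $e^{-\beta q_n}=\max(\zeta_n,1-\zeta_n)$. Then $0\le p_n-q_n\le Khp_n$ for intact bonds, and $q_n\le Kh$ for broken ones. By (\ref{eq:tension}), $q_n$ is nondecreasing up to $n=m$ and nonincreasing afterwards. Also
\begin{equation}\label{eq:sums}
 h\sum_np_n=1,\qquad h\sum_n|V'(u_n)|=2\sigma_m\le1 .
\end{equation}
Since $V''\le0$ on $[\frac14,\frac34]$, testing (\ref{eq:Q}) with an indicator function shows that
\begin{equation}\label{eq:star}
 \mbox{the particles between two broken bonds cannot all have }u_j\in[\tfrac14,\tfrac34].
\end{equation}

\emph{The bond $m$ is broken.} Suppose that it is intact. Let $l,\dots,l'$ be the maximal run of particles joined by intact bonds that contains $m$ and $m+1$. If $l=-\infty$, put $u_l=0$. Since $V''\le1$,
\[
 V(u_{m+1})-V(u_l)\le\sum_{j=l}^m\Big[p_j(\sigma_j-\sigma_{j-1})+\frac{h^2p_j^2}{2}\Big]\le G(p_*)+Kh .
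\]
In the last step we replaced $p_j$ by $q_j$. The resulting sum is a Riemann sum, with mesh at most $h$ in the variable $\sigma$, for a part of $\int_0^{p_*}p\,d\sigma(p)=G(p_*)$.

Now $|u_{m+1}-\frac12|\le2h$, and $G(p_*)\le\Vm\bc^2/\beta_1^2<\Vm$ by (\ref{eq:Gmax}). Hence $V(u_l)$ is bounded below by a positive constant. The same argument applies to $V(u_{l'})$. The run is therefore finite, the bonds $l-1$ and $l'$ are broken, and the run stays away from $0$ and $1$. It follows that there is a constant $\nu_1\in(0,1)$ with $|V'(u_j)|\ge\nu_1$ for every particle of the run outside $[\frac14,\frac34]$. By (\ref{eq:star}) and (\ref{eq:sums}),
\begin{equation}\label{eq:run}
 V'(u_l)-V'(u_{l'})\ge\nu_1,\qquad h\sum_{j=l}^{l'}V''(u_j)\le1/\nu_1 .
\end{equation}

We test (\ref{eq:Q}) with $\phi_j=\min(q_{j-1},q_j)+\nu_1^2$ on the run and $\phi_j=0$ elsewhere. The two broken bonds contribute negative terms. Inside the run, $\phi_{j+1}-\phi_j$ equals $q_j-q_{j-1}$ for $j<m$ and $q_{j+1}-q_j$ for $j>m$. For $j=m$ its square is at most $(q_m-q_{m-1})^2+(q_m-q_{m+1})^2$. We have $\sigma'(p_j)\le\sigma'(q_j)$, and by concavity
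\[
 \sigma'(q_j)(q_j-q_i)^2\le(\sigma_j-\sigma_i)(q_j-q_i)\quad\mbox{whenever }q_i\le q_j .
\]
Thus the bonds contribute to $hQ(\phi)$ at most
\[
 \sum_{j=l}^{l'}V'(u_j)(q_j-q_{j-1})=-h\sum_{j=l}^{l'-1}V''(u_j)q_j^2+O(h).
\]
Here we summed by parts and used $q_{l-1},q_{l'}=O(h)$, (\ref{eq:sums}), and
\begin{equation}\label{eq:dV}
 V'(u_{j+1})-V'(u_j)=hV''(u_j)q_j+O(h^2p_j),\qquad l\le j<l'.
\end{equation}
The total variation of $q_j$ is at most $2p_*$, so the substrate contributes
\[
 h\sum_{j=l}^{l'-1}V''(u_j)(q_j^2+2\nu_1^2q_j)+\nu_1^4\,h\sum_{j=l}^{l'}V''(u_j)+O(h).
\]
The terms in $q_j^2$ cancel. By (\ref{eq:dV}) and (\ref{eq:run}), $hQ(\phi)\le-2\nu_1^3+\nu_1^3+Kh<0$. This contradicts stability.

\emph{Part (a).} As the bond $m$ is broken, $\sum_{j\le m}V'(u_j)=\sigma_m/h\le3$. Suppose that $u_m\ge\frac38$. By (\ref{eq:star}), every bond $j<m$ with $u_{j+1}\ge\frac14$ is intact, so $u_{j+1}-u_j\le2h$. Then at least $1/(16h)-1$ particles lie in $[\frac14,\frac38]$, where $V'\ge\frac1{10}$. This is impossible for small $h$. Hence $u_m<\frac38$, and likewise $u_{m+1}>\frac58$.

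It follows that $\zeta_m\le e^{-b/4}$ and $\sigma_m/h\le(C/b)e^{-b/4}\le2be^{-b/4}$. Since $V'(u)\ge u/4$ on $[0,\frac38]$, and symmetrically near $1$, part (a) follows from (\ref{eq:tension}). Using $w(p)\le p^2/2$ for $p\ge0$, we also see that each half-chain has energy $O(b^4e^{-b/2})$. Hence
\begin{equation}\label{eq:Hbar}
 H(\bar u)\le d+Kb^4e^{-b/2}.
\end{equation}

\emph{Part (b).} A particle that leaves its well passes over a maximum of $V$. At that moment, consider the next $21$ bonds on one side of it. If one of them has $|u_{j+1}-u_j|\ge\frac1{84}$, its energy is at least $d(1-e^{-b/84})^2$. Otherwise $21$ particles lie within $\frac14$ of a maximum of $V$, and their energy is at least $21/(4\pi^2)>1/(2\bc^2)>d$. The same holds on the other side. Therefore
\[
 H\ge\Vm+2d(1-e^{-b/84})^2\ge\Vm+2d-2.2\,e^{-b/84}.
\]
Together with (\ref{eq:Hbar}), this proves (b).

\emph{Part (c).} Let $E_+$ be the energy of the particles $n>m$ and of the bonds between them. Then $\dot E_+=-\dot u_{m+1}\sigma_m/h$, and initially $\sqrt{2E_+}\le1/(\pi b)$. While $u_m\le\frac12$ and $|u_{m+1}-1|\le1/b$, we have $0\le\sigma_m/h\le(C/b)e^{1-b/2}$. For $t\le e^{b/2}/(9C)$ this gives
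\[
 \sqrt{2E_+}\le\frac1{\pi b}+\frac{Ct}{b}e^{1-b/2}<\frac{2}{\pi b}.
\]
A particle with $|u_n-1|=1/b$ would require $\sqrt{2E_+}\ge\sin(\pi/b)/\pi\ge2/(\pi b)$. No particle $n>m$ can therefore reach this displacement. \qed

\subsection{Analysis of the threshold. Reflection by the vacancy}

It remains to prove Proposition \ref{pr:R}. We use the classification of reflectionless potentials \cite{KM56,DT79}. If $P$ is real and decays exponentially, and $-\partial_s^2+P$ has zero reflection coefficient for all $k>0$, then $P=-2(\ln\Delta)''$, with
\[
 \Delta(s)=\sum_{I}\ \prod_{i\in I}a_ie^{-2\kappa_is}
 \prod_{i,j\in I,\ i<j}\Big(\frac{\kappa_i-\kappa_j}{\kappa_i+\kappa_j}\Big)^2 .
\]
Here $-\kappa_i^2$ are the finitely many eigenvalues, $\kappa_i,a_i>0$, and $I$ runs over all sets of indices.

\begin{pf*}{Proof of Proposition \ref{pr:R}.}
(a) The change of variables $s=\int_0^ydy/c$, $\tilde\phi=c^{1/2}\phi$ turns $\cL$ into $-\partial_s^2+1+P(s)$, with $P$ even, and preserves $|R|$. Write $p=U'$. The ground state becomes $g=p\,\sigma'(p)^{1/4}$, and $1+P=g_{ss}/g$. From $V'^2=2V(1-2\pi^2V)$ and $V(U)=G(p)$ we obtain
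\begin{equation}\label{eq:gs}
 \Big(\frac{g_s}{g}\Big)^2=\frac{2G(p)\,[1-2\pi^2G(p)]}{\sigma'(p)}
 \Big(\frac1p+\frac{\sigma''(p)}{4\sigma'(p)}\Big)^2 .
\end{equation}
Since $\sigma'=1-3\beta p+O(p^2)$ and $2G=p^2(1-2\beta p+O(p^2))$, the right-hand side is $1-\beta p/2+O(p^2)$. As $s\to+\infty$ we have $p_s=-p+O(p^2)$, so
\begin{equation}\label{eq:tail}
 P=-\tfrac34\beta p+O(p^2)=-a\,e^{-s}+O(e^{-2s}),\qquad a>0 .
\end{equation}

Because $P$ decays exponentially, $R$ is analytic for $k>0$. If its zeros were not isolated, $P$ would be reflectionless. The largest $\kappa_i$ is $1$, and corresponds to $g$. By (\ref{eq:tail}), the smallest is $\frac12$ and there is none in $(\frac12,1)$. Hence $\Delta=1+a_1e^{-s}+a_2e^{-2s}+\frac19a_1a_2e^{-3s}$, and the evenness of $P$ forces $a_1=a_2=3$. Thus $P=-\frac32\,\mathrm{sech}^2(s/2)$, and $g$ is proportional to $\mathrm{sech}^2(s/2)$.

It follows that the right-hand side of (\ref{eq:gs}) equals $1-\lambda p\,\sigma'(p)^{1/4}$ for some constant $\lambda$. By analyticity in $p$, this identity holds on the whole of $(0,p_*)$. As $p\uparrow p_*$, the latter expression tends to $1$. The former tends to $-\infty$, because $2\pi^2G(p_*)=\bc^2/\beta^2>1$. This is a contradiction.

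(b) Let $\bc/2\le\beta<\bc$. All bounds below are uniform in $\beta$, and $\asymp$ means that two quantities are comparable. On $[0,p_*]$ we have $G(p_*)-G(p)\asymp\sigma'(p)^2$. For $|y|\le1$ we have $G(p_*)-V(U)\asymp(\bc-\beta)+y^2$. Hence $c^2\asymp|y|+\sqrt{\bc-\beta}$ there, and $\Gamma=\int_0^1dy/c^2\to\infty$ as $\beta\uparrow\bc$.

For $|y|\ge1$, $c^2$ is bounded below and the coefficients of $\cL$ converge exponentially. Since $|R|,|S|\le1$, both $\psi$ and $f=c^2\psi'$ are bounded at $y=\pm1$. We integrate $\psi'=f/c^2$ and $f'=(V''(U)-\omega^2)\psi$ towards the origin. The first equation loses at most a factor $1+|\ln|y||$, which is integrable. By Gronwall's inequality $f$ is bounded, and $|f(y)-f(0)|\le K|y|(1+|\ln|y||)$. Consequently
\[
 \psi(\pm1)=\psi(0)\pm\Gamma f(0)+O(1).
\]
Thus $\psi(0)=O(1)$ and $f(0)=O(1/\Gamma)$. The flux $k|S|^2=\mathrm{Im}(\bar\psi(0)f(0))$ tends to zero. \qed
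\end{pf*}

The transition is therefore abrupt. Just below $\bc$ the breather is almost totally reflected, and the velocity (\ref{eq:vel}) is close to its upper bound $2v\Eb/M$. Just above $\bc$ the same breather cannot move any stable vacancy.

The existence argument of Section \ref{sec:narrow} works for every fixed $\beta>0$ when $C$ is large. Below the threshold, a vacancy with a broken bond thus coexists with the extended one, and Theorem \ref{th:wide} concerns the latter. What happens at $\bc$ is that the mobile state disappears.

In \cite{CASR06}, forward motion at $C=0.5$ was associated with the absence of linear modes localized at the vacancy. This criterion does not extend to large $C$. For the mobile vacancy, the Rayleigh quotient of $F'(\bar u)$ at $U'$ tends to zero with $h$, while the essential spectrum starts at $1$. It therefore has a localized mode.

\section{Conclusions}

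We have proved that, at strong coupling, weak excitations can move a vacancy forwards only if the interaction potential is wide enough, and that the threshold is $b_0\sim0.976\sqrt C$. Below it, a small breather drives the extended vacancy forwards for every phase and for all wave numbers except isolated ones, with the velocity (\ref{eq:vel}). Above it, every stable vacancy is a broken bond. Moving it requires, up to an exponentially small correction, the energy $C/(2b^2)+1/(2\pi^2)$ of breaking a second bond and crossing the substrate barrier.

Formula (\ref{eq:main}) has no adjustable parameter. It gives $0.69$ for $C=0.5$ and $0.62$ for $C=0.4$, to be compared with the values $0.70$ and $0.55$ of \cite{CKAER03}. These couplings are outside the range of the proof, so the agreement may be partly accidental. The phase-dependent jumps seen there at finite amplitude, and the role of nonlinear vacancy breathers, remain without a rigorous description.

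\end{document}
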